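\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathfrak P}
\newcommand{\PPb}{\overline{\mathfrak P}}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{theorem}{Theorem}[section]
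\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Birch and Swinnerton-Dyer formula modulo squares]{On the Birch and Swinnerton-Dyer formula modulo squares for modular abelian varieties with non-trivial character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A/\Q$ be the abelian variety attached to a weight two newform $f$ with non-trivial character $\psi$, and suppose that $L(1,f)\neq0$. We show that the ratio of the two sides of the Birch and Swinnerton-Dyer formula for $A/\Q$ is a rational square or twice a rational square, and that it is a square whenever the order of $\psi$ is not a power of $2$. Nothing is assumed about the dimension of $A$, its reduction, or its residual Galois representations. The main difficulty is at the primes that ramify in the coefficient field of $f$ over its real subfield. There the residual representation becomes self-dual, and we compute the constant of the functional equation modulo the prime.

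As a consequence, the formula holds modulo squares for every twist of analytic rank zero of an elliptic curve $E/\Q$ by a character whose order is not a power of $2$, whatever the rank of $E/\Q$.
\end{abstract}
\maketitle

\section{Introduction}

Let $A/\Q$ be an abelian variety with dual $A^\vee$. Suppose that $\Sha(A/\Q)$ is finite and that $L(s,A/\Q)$ vanishes at $s=1$ to order $r=\operatorname{rank}A(\Q)$. Write $\Omega_A$ for the real N\'eron period and $c_l(A/\Q)$ for the Tamagawa numbers, and put
\[
\DD(A/\Q)=\frac{L^{(r)}(1,A/\Q)}{r!}\cdot
\frac{\#A(\Q)_{\rm tors}\cdot\#A^\vee(\Q)_{\rm tors}}
{\#\Sha(A/\Q)\cdot{\rm Reg}(A/\Q)\cdot\prod_lc_l(A/\Q)\cdot\Omega_A}.
\]
This number depends only on the isogeny class of $A$ \cite[I.7.3]{ADT}. The Birch and Swinnerton-Dyer formula predicts that it equals $1$. We say that the formula \emph{holds modulo squares} if $\DD(A/\Q)\in(\Q^\times)^2$.

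Barrios and Mok \cite{BM} asked how the formula behaves under twisting. Let $E/\Q$ be a semistable elliptic curve and $D$ a positive fundamental discriminant prime to the conductor. They proved that if $E$ and $E^D$ have analytic rank at most one, then the formula holds modulo squares for $E$ exactly when it does for $E^D$. A recent preprint \cite{OAI} announces the exact formula for all elliptic curves over $\Q$ of analytic rank at most one.

Much less is known for modular abelian varieties of higher dimension. The case of complex multiplication and analytic rank zero is treated by Burungale and Flach \cite{BuF}. Otherwise the known results, such as \cite{Kato,SU,CLW}, concern one prime at a time, under hypotheses on that prime and on the residual representation. The same is true of Agashe's results on squareness \cite{Aga}. A statement modulo squares, on the other hand, involves every prime.

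Our setup is the following. Let $f=\sum a_nq^n$ be a newform of weight two, level $N$ and character $\psi\ne1$. Its coefficient field $K$ is a CM field containing the values of $\psi$ (see \cite{Rib77}; note that $\psi$ is even). We denote by $K^+$ the maximal real subfield of $K$, and by $\OO$ the ring of integers of $K$. Let $A/\Q$ be an abelian variety in the isogeny class attached to $f$, so that $\dim A=[K:\Q]$. If $L(1,f)\neq0$, then $L(1,A/\Q)\ne0$ by Shimura \cite{Shi}, and $A(\Q)$ and $\Sha(A/\Q)$ are finite by Kato \cite[14.2, 14.3]{Kato}. We prove:

\begin{theorem}\label{main}
Let $f$ be a weight two newform with character $\psi\neq1$ and $L(1,f)\neq0$. Then
\[
\DD(A/\Q)\in(\Q^\times)^2\cup2(\Q^\times)^2.
\]
If $K/K^+$ is unramified at the primes above $2$, then the Birch and Swinnerton-Dyer formula holds modulo squares for $A/\Q$. This is the case whenever the order of $\psi$ is not a power of $2$.
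\end{theorem}

Unlike the theorem of \cite{BM}, this does not assume the formula for any other variety. The last assertion covers most characters: among the even characters modulo $N$, those of $2$-power order form a subgroup whose index is the odd part of $\varphi(N)$. By Rohrlich's non-vanishing theorem \cite{Roh}, it applies to infinitely many twists of any given weight two newform. Note also that $\#\Sha(A/\Q)$ need not be a square or twice a square for these varieties, as Stein \cite{Stein} discovered. Theorem~\ref{main} shows that the $L$-value always predicts the odd primes in its non-square part correctly.

We do not prove the exact formula. Our method says nothing when $\psi=1$, and it leaves a factor of $2$ undetermined when $K/K^+$ ramifies above $2$.

We now describe the ingredients of the proof. In Section~\ref{S2} we choose a convenient $A$ in the isogeny class, and attach to each prime $\PP$ of $K$ an integer $\delta_\PP$ such that
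\begin{equation}\label{norm}
\DD(A/\Q)=\prod_\PP(\mathrm N\PP)^{\delta_\PP}.
\end{equation}
The $\OO$-equivariant form of the conjecture says that every $\delta_\PP$ is zero. The first ingredient is a symmetry under complex conjugation.

\begin{theorem}\label{sym}
For every prime $\PP$ of $K$ we have $\delta_\PP=\delta_{\PPb}$.
\end{theorem}

This is an instance of the compatibility of Tamagawa number conjectures with functional equations, in the sense of \cite{FPR,BF}. It follows rather directly from Nakamura's work \cite{Nak} on Kato's local $\varepsilon$-conjecture, and an Iwasawa-theoretic counterpart appears in \emph{loc.\ cit.} It gives no information when $\PP=\PPb$. The second ingredient, which is the main new point of this paper, deals with that case.

\begin{theorem}\label{even}
If $\PP\nmid2$ is ramified in $K/K^+$, then $\delta_\PP$ is even.
\end{theorem}

At such a prime, the parity of the valuation of the algebraic $L$-value is determined by the constant of the functional equation modulo $\PP$. The residual representation is self-dual, either symplectic or orthogonal. In the symplectic case we compare $f$ with a congruent newform of trivial character, and use Nekov\'a\v r's parity theorem \cite{Nek1,Nek2}. In the orthogonal case we compare $f$, one place at a time, with induced representations, and use the theorem of Fr\"ohlich and Queyrut \cite{FQ} together with Artin reciprocity.

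Several ideas come from earlier work. The comparison of Selmer groups by local constants is due to Mazur and Rubin \cite{MR}. Burungale, Kobayashi, Nakamura and Ota \cite{BKNO} related these constants to Kato's $\varepsilon$-isomorphism for symplectic representations of rank two, and Lemma~\ref{compare} extends that relation to Hermitian and orthogonal ones. T.~Saito \cite{Sai95} studied signs of orthogonal motives by reduction modulo a prime. The constraint that the functional equation puts on twisted $L$-values of elliptic curves was examined by Dokchitser, Evans and Wiersema \cite{DEW}.

For elliptic curves we obtain the following. Here $\DD(E/M)$ is defined as above, over the number field $M$.

\begin{corollary}\label{cor}
Let $E/\Q$ be an elliptic curve, and let $M/\Q$ be a finite abelian extension whose Galois group has no element of order $4$. As $\chi$ runs over the characters of $\Gal(M/\Q)$, suppose that $L(1,E/\Q,\chi)\neq0$ when $\chi^2\neq1$, and that the twist $E^\chi$ has analytic rank at most one when $\chi^2=1$. Then
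\[
\DD(E/M)\equiv\prod_{\chi^2=1}\DD(E^\chi/\Q)\mod(\Q^\times)^2.
\]
In particular, if $[M:\Q]$ is odd, the formula holds modulo squares for $E/M$ if and only if it does for $E/\Q$.
\end{corollary}

\begin{proof}
By Faltings' isogeny theorem, the Weil restriction of $E/M$ is isogenous to the product of the curves $E^\chi$ with $\chi^2=1$ and of abelian varieties attached to newforms $f_E\otimes\chi$ with $\chi^2\ne1$. The curves $E^\chi$ have the expected rank and finite $\Sha$, by Gross--Zagier and Kolyvagin. The newform $f_E\otimes\chi$ has character $\chi^2$, of odd order greater than one, so Theorem~\ref{main} applies to it. Finally, $\DD$ is multiplicative and is invariant under isogeny and Weil restriction \cite{Mil}.
\end{proof}

Granting the main theorem of \cite{OAI}, the right hand side equals $1$, so the formula holds modulo squares for $E/M$. None of our proofs uses \cite{OAI}.

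In Section~\ref{S2} we define $\delta_\PP$ and deduce Theorem~\ref{main} from Theorems~\ref{sym} and~\ref{even}. Section~\ref{S3} proves Theorem~\ref{sym}. Theorem~\ref{even} is proved in Section~\ref{S4} in the symplectic case, and in Section~\ref{S5} in the orthogonal case.

\section{Proof of Theorem~\ref{main} modulo Theorems~\ref{sym} and~\ref{even}}\label{S2}

We regard $\Qb$ as a subfield of $\C$. When working at a prime $p$ we fix an isomorphism $\C\simeq\Qb_p$, and write $\kappa$ for the $p$-adic cyclotomic character. Class field theory is normalized so that uniformizers correspond to geometric Frobenius elements. Local constants over $\Q_l$ are those of \cite{De73}, for the standard additive character of conductor zero and the measure giving $\Z_l$ volume one.

We identify $K$ with $\End_\Q(A)\otimes\Q$ in such a way that the two-dimensional $K_\PP$-representations $V_\PP=V_\PP(A)$ satisfy $L(s,V_\PP)=L(s+1,f)$. Thus $\det V_\PP=\kappa\psi$. The part of $H_1(A(\C),\Q)$ fixed by complex conjugation is one-dimensional over $K$, and so is $\Lie(A)$. Fix bases $\gamma$ and $\partial$ of these two spaces.

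The next lemma normalizes the usual inner twist of $A$ (cf.\ \cite{Rib80}).

\begin{lemma}\label{j}
There exists $j\in\End(A_{\Qb})\otimes\Q$ such that
\[
jx=\bar xj\quad(x\in K),\qquad {}^gj=\psi(g)j\quad(g\in\Gal(\Qb/\Q)),\qquad j\gamma=\gamma,\qquad j^2=1.
\]
After replacing $A$ by a $\Q$-isogenous variety, we may assume that $\OO$ and $j$ lie in $\End(A_{\Qb})$.
\end{lemma}

\begin{proof}
We have $\bar a_l=\psi(l)^{-1}a_l$ for $l\nmid N$. Hence $V_p(A)$, with the conjugate action of $K$, is isomorphic to $V_p(A)\otimes\psi^{-1}$. By Faltings' theorem there is a non-zero $j$ with the first two properties. The identity component of its kernel is defined over $\Q$, and $A$ is simple over $\Q$, so $j$ is invertible.

As $\psi$ is even, $j$ is defined over $\R$ and preserves $K\gamma$. Multiplying $j$ on the left by an element of $K^\times$, we obtain $j\gamma=\gamma$. Now ${}^g(j^2)=\psi(g)\overline{\psi(g)}j^2=j^2$, so $j^2\in K$. Since it fixes $\gamma$, it equals $1$.

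Finally, let $H=H_1(A(\C),\Z)$. The lattice $\OO H+j\OO H$ is stable under $\OO$ and $j$, and its completions are Galois stable. It therefore defines the required variety.
\end{proof}

From now on $A$ is chosen in this way. Define $\Omega,\tau\in(K\otimes\R)^\times$ by the equations
\[
\gamma=\Omega\,\partial,\qquad j\partial=\tau\,\partial
\]
in $\Lie(A)\otimes\R$. Let $\mathbf L\in K\otimes\C$ have components $L(1,f^\sigma)$, for $\sigma:K\to\C$. By the rationality theorem for critical values of modular forms (\cite{Shi}, \cite[\S7]{De79}),
\[
\alpha:=\mathbf L/\Omega\in K^\times.
\]

Let $c$ denote complex conjugation acting on the first factor of $K\otimes\C$. Applying $j$ to $\gamma=\Omega\partial$ gives $\Omega=\Omega^c\tau$. The $\sigma$-component of $\mathbf L/\mathbf L^c$ is the constant in the functional equation of $f^\sigma$ at $s=1$, whose archimedean factor is $-1$. Take $\sigma$ to come from an embedding $K_\PP\subset\Qb_p\simeq\C$, and write $\tau$ also for the $\sigma$-component of $\tau$. Local-global compatibility \cite{Car,Sai97} then gives the following identity in $\Qb_p$:
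\begin{equation}\label{FE}
\alpha/\bar\alpha=-\tau^{-1}\prod_{l\mid Np}\varepsilon_l(V_\PP).
\end{equation}

Write $\len_\PP$ for the length of the $\PP$-primary part of a finite $\OO$-module. For two lattices $\Lambda,\Lambda'$ in a $K$-line, let $[\Lambda:\Lambda']_\PP$ be the integer $n$ with $\Lambda'_\PP=\PP^n\Lambda_\PP$. Let $\mathcal A/\Z$ be the N\'eron model of $A$, with component groups $\Phi_l$, and put $H^+=H_1(A(\C),\Z)\cap K\gamma$. For $\PP\mid p$ set
\[
h(\PP)=[H^+:\OO\gamma]_\PP,\qquad
m_l(\PP)=\begin{cases}\len_\PP\Phi_l(\F_l)&\text{if }l\neq p,\\
\len_\PP\Phi_p(\F_p)+[\Lie(\mathcal A):\OO\partial]_\PP&\text{if }l=p.\end{cases}
\]
With $\OO$ acting on $A^\vee$ by duality, define
\begin{equation}\label{delta}
\begin{split}
\delta_\PP={}&\ord_\PP\alpha+h(\PP)-\sum_lm_l(\PP)-\len_\PP\Sha(A/\Q)\\
&+\len_\PP A(\Q)+\len_\PP A^\vee(\Q)-\len_\PP\pi_0(A(\R)).
\end{split}
\end{equation}
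The identity component of $A(\R)$ is $(\Lie(A)\otimes\R)/H^+$. Hence
\[
\Omega_A=\#\pi_0(A(\R))\cdot\mathrm N(\Omega)\cdot\prod_\PP(\mathrm N\PP)^{[\Lie(\mathcal A):\OO\partial]_\PP-h(\PP)}.
\]
Since $L(1,A/\Q)=\mathrm N(\mathbf L)$, this proves \eqref{norm}.

\begin{proof}[Proof of Theorem~\ref{main}, granting Theorems~\ref{sym} and~\ref{even}]
Group the factors of \eqref{norm} according to the prime of $K^+$ below $\PP$. An inert prime contributes a square, because $\mathrm N\PP$ is a square. A split prime contributes a square by Theorem~\ref{sym}, and an odd ramified prime does so by Theorem~\ref{even}. The ramified primes above $2$, if there are any, contribute a power of $2$.

If the order of $\psi$ has an odd prime factor, then $K=K^+(\zeta)$ for a root of unity $\zeta$ of odd prime order. The different of $K/K^+$ divides $\zeta-\zeta^{-1}$, so it is prime to $2$.
\end{proof}

\section{Proof of Theorem~\ref{sym}}\label{S3}

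We first put Kato's local $\varepsilon$-isomorphism in an explicit form. Let $L\subset\Qb_p$ be a finite extension of $\Q_p$ with ring of integers $R$, and let $l$ be any prime. Let $T$ be a free $R$-module of rank two with a continuous action of $G_{\Q_l}$, such that $\det T=\kappa\psi$ for some character $\psi$ of finite order. Put
\[
V=T\otimes_RL,\qquad T'=T\otimes\psi^{-1},\qquad V'=T'\otimes_RL.
\]
Thus $T$ and $T'$ have the same underlying module. A basis $e$ of $\bigwedge^2T$ gives a perfect equivariant pairing $T\times T'\to R(1)$, namely $(x,y)\mapsto(x\wedge y)/e$. Let
\[
P(V)=\det(1-\varphi\mid D_{\rm cris}(V)),
\]
where for $l\neq p$ we take $D_{\rm cris}(V)$ to be the inertia invariants, with the geometric Frobenius. We call $T$ \emph{admissible} if $P(V)P(V')\neq0$ and if, when $l=p$, the representation $V$ is de Rham with Hodge--Tate weights $0$ and $1$. Here $\kappa$ has weight $1$. The Tate modules attached to weight two newforms are admissible at every $l$, because their Euler factors have no pole at $s=1$.

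Let $T$ be admissible. Put $M(T)=H^1_f(\Q_l,T)$, the preimage in $H^1(\Q_l,T)$ of the Bloch--Kato subspace $H^1_f(\Q_l,V)$. Choose a basis $b$ of $\det_RM(T)$, which is a lattice in $\det_LH^1_f(\Q_l,V)$.

If $l=p$, the exponential map identifies the line $\Lie(V)=D_{\rm dR}(V)/{\rm Fil}^0$ with $H^1_f(\Q_p,V)$. Choose a basis $\partial$ of $\Lie(V)$, and define $a\in L^\times$ by
\begin{equation}\label{a}
P(V)^{-1}\exp(\partial)=a\,b.
\end{equation}
If $l\neq p$, then $M(T)$ is finite. We define $a$ by the same formula, with $\exp(\partial)$ replaced by $1\in\det_L(0)=L$, so that $\ord a=\len M(T)-\ord P(V)$.

Choose $b',\partial'$ and define $a'$ in the same way for $T'$. For $l=p$, the representations $V$ and $V'$ agree on an open subgroup, so $\Lie(V)\otimes_{\Q_p}\Qb_p=\Lie(V')\otimes_{\Q_p}\Qb_p$. Projecting along the multiplication map $L\otimes_{\Q_p}\Qb_p\to\Qb_p$, we may write
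\[
\partial'=\tau_p\,\partial,\qquad\tau_p\in\Qb_p^\times.
\]
For $l\ne p$ put $\tau_l=1$.

Let $\Delta(T)=\det_RR\Gamma(\Q_l,T)\otimes\bigwedge^2T$. Here and below, the factors $\bigwedge^2T$ and $e$ are omitted when $l\neq p$. Local duality \cite[Proposition 3.8]{BK} gives an exact triangle
\begin{equation}\label{tri}
M(T)[-1]\longrightarrow R\Gamma(\Q_l,T)\longrightarrow R\mathrm{Hom}_R(M(T'),R)[-1].
\end{equation}
Thus $b^{-1}\otimes b'\otimes e$ is a basis of $\Delta(T)$.

Kato attaches to $V$ a basis $\varepsilon^{\rm dR}(V)$ of $\Delta(T)\otimes_R\C_p$; see \cite[\S2.1]{Nak}. Its definition is recalled in the proof of Lemma~\ref{explicit}. We need the following cases of his conjecture that these elements interpolate.

\begin{theorem}[Yasuda \cite{Yas} for $l\neq p$; Nakamura {\cite[Theorem 1.1 and \S3.1]{Nak}} for $l=p$]\label{eps}
Let $T$ be admissible, and put $\overline T=T\otimes_R\Fb$.
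\begin{enumerate}
\item The element $\varepsilon^{\rm dR}(V)$ is a basis of $\Delta(T)\otimes_R\OO_{\C_p}$.
\item If $p$ is odd, its reduction in $\Delta(\overline T)$ depends only on $\overline T$. That is, for admissible $T_1$ and $T_2$, any isomorphism $\overline T_1\simeq\overline T_2$ matches the two reductions.
\end{enumerate}
\end{theorem}

Part (1) is the existence of the $\varepsilon$-isomorphism over a ring of integers, together with its de Rham interpolation property. Part (2) is its compatibility with base change to finite fields.

\begin{lemma}\label{explicit}
We have
\[
\varepsilon^{\rm dR}(V)=\pm\,\frac{\varepsilon_l(V)}{\tau_l}\cdot\frac{a'}{a}\cdot b^{-1}\otimes b'\otimes e,
\]
with a sign that does not depend on $T$. In particular $\varepsilon_l(V)\tau_l^{-1}a'/a$ is a unit.
\end{lemma}

\begin{proof}
Suppose that $l=p$. The element $\varepsilon^{\rm dR}(V)$ is defined in two steps; its Gamma factor is $1$ for the weights $0,1$.

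The first step trivializes $\det R\Gamma(\Q_p,V)\otimes\det D_{\rm dR}(V)$. One uses \eqref{tri} over $L$, with the first term represented by the complex
\[
D_{\rm cris}(V)\xrightarrow{(1-\varphi,\,{\rm can})}D_{\rm cris}(V)\oplus\Lie(V)
\]
in degrees $0$ and $1$, and the last term by the dual of the same complex for $V'$. Cancelling the two copies of $D_{\rm cris}(V)$ identifies the determinant of the first complex with $\Lie(V)^{-1}$. Under this identification $\partial^{-1}$ corresponds to $P(V)\exp(\partial)^{-1}=(ab)^{-1}$. Hence the trivialization is
\[
\pm(ab)^{-1}\otimes a'b'\otimes(\omega\wedge\partial),
\]
where $\omega\in{\rm Fil}^0D_{\rm dR}(V)$ is dual to $\partial'$. A sign depending on $\dim D_{\rm cris}$ in the conventions for this cancellation would occur once for $V$ and once for $V'$. The two dimensions are equal, so the sign above does not depend on $V$.

The second step maps $\det D_{\rm dR}(V)$ to $\det V\otimes\C_p$ by $x\mapsto\varepsilon_p(V)t_{\rm dR}x$, where $t_{\rm dR}$ is Fontaine's period of $\kappa$. By the definition of $\omega$ we have $\omega\wedge\partial'=\pm t_{\rm dR}^{-1}e$. So $\omega\wedge\partial$ is mapped to $\pm\varepsilon_p(V)\tau_p^{-1}e$, which gives the formula.

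For $l\neq p$ the de Rham terms are absent, and the second step is multiplication by $\varepsilon_l(V)$. The last assertion follows from Theorem~\ref{eps}(1).
\end{proof}

We return to $A$. Let $\PP\mid p$ and $T=T_\PP(A)$. By \cite[Example 3.11]{BK}, $M(T)$ is the $\PP$-adic completion of $A(\Q_l)$. For $l=p$ we have $\Lie(V)=\Lie(A)\otimes_KK_\PP$, and $\exp$ is the usual exponential map. We take for $\partial$ the basis fixed in Section~\ref{S2}.

\begin{lemma}\label{neron}
With these choices, $\ord_\PP a=m_l(\PP)$.
\end{lemma}

\begin{proof}
Let $G$ be the identity component of $\mathcal A_{\F_l}$. It is an extension of a semi-abelian variety $S$ by a smooth connected unipotent group $U$. Let $\mathrm{Fr}$ be the Frobenius endomorphism of $S$. For $u\in K[\mathrm{Fr}]$, let $\det u\in K$ be its $K$-linear determinant on a Tate module of $S$ at a prime different from $l$. Then $P(V)=\det(1-\mathrm{Fr}^{-1})$, since both sides are the inverse Euler factor of $f$ at $l$, evaluated at $s=1$ \cite{Car,Sai97}.

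If $u\in\OO[\mathrm{Fr}]$ is an isogeny, the $\PP$-primary part of the group scheme $\ker u$ has order $(\mathrm N\PP)^{\ord_\PP\det u}$. To see this, apply the formula $\deg=|\mathrm N\circ\det|$ to $xu+1-x$, where $x\in\OO$ is close to $1$ at $\PP$ and close to $0$ at the other primes above $p$. Taking $u=\mathrm{Fr}-1$ gives
\[
\len_\PP S(\F_l)=\ord_\PP P(V)+\ord_\PP\det\mathrm{Fr}.
\]
If $l\neq p$, the last term vanishes and $U(\F_l)$ has no $\PP$-part. So $\len M(T)=\len_\PP\Phi_l(\F_l)+\ord_\PP P(V)$, as required.

Suppose that $l=p$. Taking $u=\mathrm{Fr}$ gives $\ord_\PP\det\mathrm{Fr}=\len_\PP\Lie(S)$. The group $U$ is the product of its primary components for $\OO$, and each of these has as many $\F_p$-points as its Lie algebra has elements. Therefore
\[
\len_\PP G(\F_p)=\ord_\PP P(V)+\len_\PP\Lie(G).
\]
For large $n$, the exponential identifies $p^n\Lie(\mathcal A_{\Z_p})$ with the kernel of $\mathcal A(\Z_p)\to\mathcal A(\Z/p^n)$. The quotient has $\PP$-length
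\[
\len_\PP\Phi_p(\F_p)+\len_\PP G(\F_p)+(n-1)\len_\PP\Lie(G).
\]
Subtracting $n\len_\PP\Lie(G)$ and adding $[\Lie(\mathcal A):\OO\partial]_\PP$, we find that $\exp(\partial)/b$ has valuation $m_p(\PP)+\ord_\PP P(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sym}]
By Lemma~\ref{j}, $j$ induces a Galois equivariant, conjugate-linear bijection $T_{\PPb}(A)\to T'$. The Weil pairing gives $T'\simeq T_\PP(A^\vee)$. It follows that
\begin{equation}\label{tors}
\len_\PP A^\vee(\Q)=\len_{\PPb}A(\Q),
\end{equation}
and likewise with $\PP$ and $\PPb$ interchanged. The Mordell--Weil groups are finite, so the primary parts of the Shafarevich--Tate groups are Bloch--Kato Selmer groups and depend only on the Tate modules. Together with Cassels--Tate duality this gives
\[
\len_\PP\Sha(A/\Q)=\len_\PP\Sha(A^\vee/\Q)=\len_{\PPb}\Sha(A/\Q).
\]
Moreover $j$ acts conjugate-linearly on $\pi_0(A(\R))$ and on $H^+$, and it fixes $\gamma$. Hence \eqref{delta} yields
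\[
\delta_\PP-\delta_{\PPb}=\ord_\PP(\alpha/\bar\alpha)-\sum_{l\mid Np}\bigl(m_l(\PP)-m_l(\PPb)\bigr).
\]

Take $\partial'=j\partial$. Then $\tau_p=\tau$, and Lemma~\ref{neron} applied to $\PPb$ gives $\ord_\PP a'=m_l(\PPb)$. By Lemma~\ref{explicit},
\[
m_l(\PP)-m_l(\PPb)=\ord_\PP\bigl(\varepsilon_l(V)/\tau_l\bigr).
\]
Summing over $l$ and using \eqref{FE}, we obtain $\delta_\PP=\delta_{\PPb}$.
\end{proof}

\section{Proof of Theorem~\ref{even} in the symplectic case}\label{S4}

From now on $p$ is odd. We begin with two lemmas that serve for both cases.

Let $T$ be an admissible representation of $G_{\Q_l}$ over $R$. Let $c$ be an automorphism of $L/\Q_p$ with $c^2=1$ that acts trivially on the residue field; we allow $c=1$. An \emph{involution} of $T$ is a $c$-semilinear map $j:T\to T$ such that
\[
j^2=1,\qquad gj=\psi(g)jg\quad(g\in G_{\Q_l}).
\]
Thus $j$ is an equivariant map $T\to T'$. Choose $b'=jb$ and $\partial'=j\partial$, so that $a'=c(a)$. By Lemma~\ref{explicit} we may define
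\[
u_l(T,j)=\text{the reduction of }\ \frac{\varepsilon_l(V)}{\tau_l}\cdot\frac{c(a)}{a}\ \text{ in }\Fb^\times.
\]
This does not depend on $b$ or $\partial$. The map $j$ induces a linear involution $\bar j$ of $\overline T$. Either $\bar j=\pm1$, or $\bar j$ has the two eigenvalues $1$ and $-1$. Let $\LL_l(T)$ be the image of $M(T)\otimes_R\Fb$ in $H^1(\Q_l,\overline T)$.

\begin{lemma}\label{compare}
Let $(T_1,j_1)$ and $(T_2,j_2)$ be admissible representations with involutions, possibly for different $(R,c)$, with the same reduction $(X,\bar j)$. Put $\LL_i=\LL_l(T_i)$.
\begin{enumerate}
\item If $\bar j$ is a scalar, then $u_l(T_1,j_1)=(-1)^{\dim\LL_1/(\LL_1\cap\LL_2)}\,u_l(T_2,j_2)$.
\item If $\bar j$ is not a scalar, then $u_l(T_1,j_1)=u_l(T_2,j_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H^n=H^n(\Q_l,X)$. For a basis $e$ of $\bigwedge^2X$, the formula $(x\wedge\bar jy)/e$ defines a perfect equivariant pairing $X\times X\to\Fb(1)$. It is alternating in case (1) and symmetric in case (2). The cup product on $H^1$ is accordingly symmetric in case (1) and alternating in case (2), and $H^2$ is dual to $H^0$.

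Let $\LL\subset H^1$ be a Lagrangian subspace. Choose bases $z$ of $\det H^0$ and $\beta$ of $\det\LL$. Let $z^*$ and $\beta^*$ be the dual bases of $\det H^2$ and $\det(H^1/\LL)$, and put
\[
o(\LL)=z\otimes(\beta\wedge\beta^*)^{-1}\otimes z^*\otimes e\in\Delta(X).
\]
This is independent of $z$ and $\beta$. It is also independent of $e$, because by the Euler characteristic formula $\dim\LL-\dim H^0$ is $1$ for $l=p$ and $0$ otherwise.

Reduce the triangle \eqref{tri} for $T_i$ to $\Fb$. The first term then has cohomology in degrees $0,1$, and the last term in degrees $1,2$. So the cohomology groups of the first term map isomorphically onto $H^0$ and $\LL_i$. Those of the last term are $H^1/\LL_i$ and $H^2$, and $\bar j$ identifies them with the duals of $\LL_i$ and $H^0$. In particular $\LL_i$ is Lagrangian. If $b$ reduces to $\beta\otimes z^{-1}$, then $j_ib$ reduces to $\bar j\beta\otimes(\bar jz)^{-1}$. Hence $b^{-1}\otimes j_ib\otimes e$ reduces to $\pm o(\LL_i)$, where the sign depends only on the dimensions of the $H^n$ and is therefore the same for $i=1,2$. Theorem~\ref{eps}(2) and Lemma~\ref{explicit} now give
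\[
u_l(T_1,j_1)\,o(\LL_1)=u_l(T_2,j_2)\,o(\LL_2).
\]

By Witt's theorem there is an isometry $g$ of $H^1$ with $g\LL_1=\LL_2$, and then $o(\LL_2)=\det(g)^{-1}o(\LL_1)$. In a symplectic space $\det g=1$. In a quadratic space $\det g=(-1)^{\dim\LL_1/(\LL_1\cap\LL_2)}$, by the usual description of the two families of Lagrangian subspaces.
\end{proof}

Now let $\PP\mid p$ be ramified in $K/K^+$. Put $L=K_\PP$ and $T=T_\PP(A)$, with the involution $j$ of Lemma~\ref{j}, and let $X=\overline T$. Let $L^+$ be the completion of $K^+$ in $L$, with ring of integers $R^+$. Choose a uniformizer $\pi$ of $L$ with $\bar\pi=-\pi$. Then
\[
\bar x/x\equiv(-1)^{\ord_\PP x}\pmod\PP\qquad(x\in L^\times).
\]

Let $\epsilon\in\{\pm1\}$ be the eigenvalue of $\bar j$ on the line of $X$ fixed by complex conjugation. This line is spanned by the reduction of $\pi^{-h(\PP)}\gamma$, so $\epsilon=(-1)^{h(\PP)}$. In \eqref{delta} the two Mordell--Weil terms are equal by \eqref{tors}, and $\pi_0(A(\R))$ is a $2$-group. Write $\Sha_\PP=\Sha(A/\Q)[\PP^\infty]$. From \eqref{FE} and Lemma~\ref{neron} we obtain the following identity in $\Fb$:
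\begin{equation}\label{master}
(-1)^{\delta_\PP}=-\epsilon\,(-1)^{\len\Sha_\PP}\prod_{l\mid Np}u_l(T,j).
\end{equation}

We shall use Flach's form of the Cassels--Tate pairing \cite[Theorems 1 and 2]{Fl}. The Selmer groups attached to a lattice and to its Tate dual, taken modulo their divisible subgroups, are in perfect duality, functorially in the lattice. A skew-symmetric map from the lattice to its Tate dual induces a skew-symmetric pairing.

\begin{lemma}\label{sha}
If $\bar j$ is a scalar, then $\len\Sha_\PP\equiv\len\Sha_\PP[\pi]\pmod2$. Otherwise $\len\Sha_\PP$ is even.
\end{lemma}

\begin{proof}
Let $\nu=\det\bar j\in\{\pm1\}$. Replacing a basis $e$ of $\bigwedge^2T$ by $e+\nu(\wedge^2j)e$, we may assume that $(\wedge^2j)e=\nu e$. The sesquilinear pairing $\langle x,y\rangle=(x\wedge jy)/e$ then satisfies $\langle y,x\rangle=-\nu\overline{\langle x,y\rangle}$. The different of $L/L^+$ is generated by $\pi$, so
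\[
B(x,y)={\rm Tr}_{L/L^+}\bigl(\pi^{-1}\langle x,y\rangle\bigr)
\]
is a perfect equivariant pairing $T\times T\to R^+(1)$. It satisfies
\[
B(y,x)=\nu B(x,y),\qquad B(\pi x,y)=-B(x,\pi y).
\]
It induces a perfect $R^+$-bilinear pairing $C$ on $\Sha_\PP$, with values in $L^+/R^+$. Lengths over $R$ and over $R^+$ agree.

If $\bar j$ is not a scalar, then $\nu=-1$, so $B$ and $C$ are alternating and $\len\Sha_\PP$ is even. If $\bar j$ is a scalar, then $\nu=1$ and $B(x,\pi y)$ is alternating. So $C(x,\pi y)$ is alternating, with kernel $\Sha_\PP[\pi]$, and $\Sha_\PP/\Sha_\PP[\pi]$ has even length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even} when $\bar j$ is a scalar]
Here $\bar j=\epsilon$. The relation $gj=\psi(g)jg$ shows that $\psi\equiv1\pmod\PP$, so $\psi$ has $p$-power order. Let $\chi$ be the power of $\psi$ with $\chi^2=\psi$. The newform $f_0$ attached to $f\otimes\chi^{-1}$ has trivial character and coefficients in $K^+$. Let $w$ be the sign of its functional equation.

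Since $j$ is conjugate-linear, it commutes with the Galois action on $T\otimes\chi^{-1}$. Put
\[
T_0=\{x\in T\otimes\chi^{-1}:jx=\epsilon x\}.
\]
The other eigenspace of $j$ is contained in $\pi T$, and so equals $\pi T_0$. Hence $T_0\otimes_{R^+}R=T\otimes\chi^{-1}$. Thus $T_0$ is a lattice in the representation $V_0$ over $L^+$ attached to $f_0$, and its reduction is $X$.

Give $T_0$ the involution $\epsilon$, with $c=1$. For this pair $\tau_p=\epsilon$, and therefore
\[
\prod_{l\mid Np}u_l(T_0,\epsilon)=\epsilon\prod_{l\mid Np}\varepsilon_l(V_0)=-\epsilon w.
\]
In the quadratic space $\bigoplus_{l\mid Np}H^1(\Q_l,X)$ consider the Lagrangian subspaces $\LL=\bigoplus\LL_l(T)$ and $\LL_0=\bigoplus\LL_l(T_0)$. Put $d=\dim\LL/(\LL\cap\LL_0)$. Then \eqref{master} and Lemma~\ref{compare}(1) give
\begin{equation}\label{sympl}
(-1)^{\delta_\PP}=w\,(-1)^{d+\len\Sha_\PP}.
\end{equation}

We compute $d$ as in \cite[Theorem 1.4]{MR}. By Poitou--Tate duality, the image $\mathcal G$ of $H^1(\Z[1/Np],X)$ in the same quadratic space is Lagrangian. Let $\Sel$ and $\Sel_0$ be the preimages of $\LL$ and $\LL_0$ in $H^1(\Z[1/Np],X)$. The description of the two families of Lagrangian subspaces gives
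\[
\dim\Sel-\dim\Sel_0=\dim(\mathcal G\cap\LL)-\dim(\mathcal G\cap\LL_0)\equiv d\pmod2.
\]

The local conditions $\LL$ and $\LL_0$ are induced by the Bloch--Kato conditions on $V/T$ and $V_0/T_0$. As $V$ and $V_0$ have no Galois invariants, the Kummer sequences give
\begin{align*}
\dim\Sel&=\dim H^0(\Q,X)+\len\Sha_\PP[\pi],\\
\dim\Sel_0&=\dim H^0(\Q,X)+\len H^1_f(\Q,V_0/T_0)[\pi^2].
\end{align*}
Here $\pi^2$ is a uniformizer of $R^+$. The lattice $T_0$ has a perfect alternating pairing with values in $R^+(1)$. So by Flach's theorem the last length has the parity of $r_0=\dim_{L^+}H^1_f(\Q,V_0)$. With Lemma~\ref{sha} we conclude that $d+\len\Sha_\PP\equiv r_0\pmod2$.

Finally, the parity conjecture holds for every weight two newform of trivial character, at every prime of odd residue characteristic of its coefficient field \cite{Nek1,Nek2}. That is, $w=(-1)^{r_0}$. Hence $\delta_\PP$ is even by \eqref{sympl}.
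\end{proof}

\section{The case where the residual representation is orthogonal}\label{S5}

We keep the notation of Section~\ref{S4}, and now suppose that $\bar j$ is not a scalar. By \eqref{master} and Lemma~\ref{sha}, it remains to prove that
\begin{equation}\label{goal}
\prod_{l\mid Np}u_l(T,j)=-\epsilon.
\end{equation}

Let $X_+$ and $X_-$ be the eigenlines of $\bar j$ for $1$ and $-1$. Taking determinants in $g\bar jg^{-1}=\psi(g)\bar j$, we see that $\psi$ reduces to an even character $\eta$ with values $\pm1$. An element $g$ preserves the two lines if $\eta(g)=1$, and interchanges them otherwise. Let $D\geq1$ be the conductor of $\eta$, which divides $N$, and put
\[
F=\Q[\theta]/(\theta^2-D),\qquad F_l=F\otimes\Q_l.
\]
This is a real quadratic field, or $\Q\times\Q$ if $\eta=1$. Then $X$ is induced from a character $\xi:\mathbf A_F^\times/F^\times\to\Fb^\times$, in such a way that $X_\pm$ is the summand indexed by the homomorphism $\theta\mapsto\pm\sqrt D$. Since $\det X=\kappa\eta$, the restriction of $\xi$ to $\mathbf A_\Q^\times$ is the reduction of $\kappa$.

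By the definition of $\epsilon$, complex conjugation acts by $\epsilon$ on $X_+$ and by $-\epsilon$ on $X_-$. The element $\theta$ is negative only at the real place indexing $X_-$, so $\xi_\infty(\theta)=-\epsilon$. Away from $Np$, the character $\xi$ is unramified and $\theta$ is a unit. As $\xi$ is trivial on $F^\times$, we get
\begin{equation}\label{rec}
\prod_{l\mid Np}\xi_l(\theta)=-\epsilon.
\end{equation}

Fix a homomorphism of $\Q_p$-algebras $\iota:F_p\to\Qb_p$.

\begin{lemma}\label{lift}
For each $l\mid Np$ there is a continuous character $\widetilde\xi_l$ of $F_l^\times$, with values in the units of a finite extension of $\Q_p$, such that:
\begin{enumerate}
\item $\widetilde\xi_l$ lifts $\xi_l$, and its restriction to $\Q_l^\times$ is $\kappa$;
\item $\widetilde\xi_l$ is smooth if $l\neq p$, and $\widetilde\xi_p$ agrees with $\iota$ near $1$;
\item the induced representation $\widetilde T_l$ of $G_{\Q_l}$ is admissible.
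\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $l\neq p$. Let $\langle\kappa\rangle$ be the projection of $\kappa$ to $1+p\Z_p$, which has a unique square root with values in that group. Take the Teichm\"uller lift of $\xi_l$ multiplied by $\langle\kappa\rangle^{1/2}\circ\mathrm N_{F_l/\Q_l}$. Then (1) and (2) hold. This character differs from $|\cdot|_{F_l}^{1/2}$ by a character of finite order, so $1$ is not a Frobenius eigenvalue, and (3) holds.

Suppose that $l=p$. Recall that $\kappa$ is the identity on $\Z_p^\times$ and that $\kappa(p)=1$. We first find a unit-valued character $\xi'$ that agrees with $\iota$ near $1$ and restricts to $\kappa$. If $F_p$ is split, take $\xi'=\kappa\circ\iota$. If $F_p$ is a field, let $\xi'=\iota$ on the units, and choose its value on a uniformizer so that $\xi'(p)=1$. The quotient of $\xi_p$ by the reduction of $\xi'$ is trivial on $\Q_p^\times$. Multiplying $\xi'$ by the Teichm\"uller lift of this quotient gives (1) and (2).

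The induced representation is de Rham with weights $0$ and $1$. Its Weil--Deligne representation is induced from the smooth character $\widetilde\xi_p\iota^{-1}$, whose restriction to $\Q_p^\times$ is $|\cdot|$. If $F_p$ is a field, then $F_p^\times/\Q_p^\times$ is compact. So this character differs from $|\cdot|_{F_p}^{1/2}$ by one of finite order, and (3) holds. If $F_p$ is split, multiply $\widetilde\xi_p$ further by $(\mu,\mu^{-1})$, where $\mu$ is unramified and $\mu(p)=1+p$. This preserves (1) and (2), and ensures that $1$ is not a Frobenius eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even} when $\bar j$ is not a scalar]
The representation $\widetilde T_l$ has determinant $\kappa\eta$. Let $\widetilde j_l$ act by $\pm1$ on the summand indexed by $\theta\mapsto\pm\sqrt D$. This is an involution with $c=1$, and $(\widetilde T_l,\widetilde j_l)$ reduces to $(X,\bar j)$. By Lemma~\ref{compare}(2), the left side of \eqref{goal} is the reduction of
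\[
\widetilde\tau_p^{-1}\prod_{l\mid Np}\varepsilon_l(\widetilde V_l),
\]
where $\widetilde V_l=\widetilde T_l[1/p]$, and $\widetilde\tau_p$ is the number $\tau_p$ attached to $(\widetilde T_p,\widetilde j_p)$.

By definition, $\widetilde\tau_p$ is the eigenvalue of $\widetilde j_p$ on the tangent line of $\widetilde V_p$ over $\Qb_p$. By Lemma~\ref{lift}(2) and Lubin--Tate theory, the summand of Hodge--Tate weight one is the summand indexed by $\iota$. Hence
\begin{equation}\label{tau}
\widetilde\tau_p=\iota(\theta)/\sqrt D\in\{\pm1\}.
\end{equation}

The Weil--Deligne representation of $\widetilde V_l$ is induced from $\nu_l$, where $\nu_l=\widetilde\xi_l$ for $l\neq p$ and $\nu_p=\widetilde\xi_p\iota^{-1}$. The character $\nu_l^0=\nu_l\,|\cdot|_{F_l}^{-1/2}$ is trivial on $\Q_l^\times$. If $F_l$ is a field, the theorem of Fr\"ohlich and Queyrut \cite[Theorem 3]{FQ} says that the root number of such a character is its value at a non-zero element of trace zero, here $\nu_l^0(\theta)$. If $F_l$ is split, the same formula is the identity $\varepsilon(\frac12,\mu)\varepsilon(\frac12,\mu^{-1})=\mu(-1)$. By inductivity of local constants in degree zero,
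\[
\varepsilon_l(\widetilde V_l)=\varepsilon(\tfrac12,\eta_l)\,\nu_l^0(\theta)
=\varepsilon(\tfrac12,\eta_l)\,|D|_l^{-1/2}\,\nu_l(\theta).
\]

As $\eta$ is even and $\eta^2=1$, the product of the $\varepsilon(\frac12,\eta_l)$ is $1$. The product of the $|D|_l^{-1/2}$ is $\sqrt D$. Using \eqref{tau}, we find
\[
\widetilde\tau_p^{-1}\prod_{l\mid Np}\varepsilon_l(\widetilde V_l)
=\widetilde\tau_p^{-1}\,\frac{\sqrt D}{\iota(\theta)}\prod_{l\mid Np}\widetilde\xi_l(\theta)
=\prod_{l\mid Np}\widetilde\xi_l(\theta).
\]
By \eqref{rec} this reduces to $-\epsilon$, which is \eqref{goal}. This completes the proof of Theorem~\ref{even}, and with it the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
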